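\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the local spectral Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023, Liu and Ning showed that the spectral radius of a graph $G$ satisfies
$\lambda^2(G)\leq 2\sum_{e\in E(G)}\frac{c(e)-1}{c(e)}$, where $c(e)$ is the maximum
order of a clique through the edge $e$, and they determined when equality holds.
We give a one-page proof of both statements. Its only combinatorial step is to
subtract from a nonnegative vector a multiple of the characteristic vector of a
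maximal clique. Since the clique may be chosen freely, the step that proves the
inequality also shows that an extremal graph is complete multipartite. The proof
needs no optimization over the simplex, and it uses neither the Motzkin--Straus
theorem nor the Perron--Frobenius theorem.
\end{abstract}

\section{Notation}

All graphs are finite and simple. We write $A(G)$ for the adjacency matrix of $G$,
$\lambda(G)$ for its largest eigenvalue, and $\omega(G)$ for the clique number.
For an edge $e$, the maximum order of a clique of $G$ containing $e$ is denoted by
$c(e)$; it is always computed in the whole graph $G$. A set $U\subseteq V(G)$ has
characteristic vector $\bm{1}_U$ and induces the subgraph $G[U]$. A clique is
\emph{maximal} if no other clique contains it. For a nonnegative vector $\bm{y}$
indexed by $V(G)$, put $\|\bm{y}\|_1=\sum_v y_v$ and $\supp(\bm{y})=\{v: y_v>0\}$.
A graph is \emph{complete multipartite} if nonadjacency is an equivalence relation
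on its vertices. Equivalently, no vertex is nonadjacent to both ends of an edge.

\section{A brief account of spectral Tur\'an inequalities}

Nosal \cite{Nosal1970} bounded the spectral radius of a triangle-free graph with $m$
edges by $\sqrt{m}$. The corresponding bound for an arbitrary clique number was
suggested by Edwards and Elphick \cite{EE1983} and established by Nikiforov.

\begin{theorem}[Nikiforov \cite{Nikiforov2002,Nikiforov2009}]\label{thm:Nikiforov}
Every graph $G$ with $m$ edges and clique number $\omega\geq 2$ satisfies
$\lambda^2(G)\leq 2(1-1/\omega)m$. Apart from isolated vertices, the extremal graphs are
the complete bipartite graphs if $\omega=2$, and the regular complete $\omega$-partite
graphs if $\omega\geq 3$.
\end{theorem}

Tur\'an's theorem has a local form, in which every edge is weighted according to the
cliques that contain it: an $n$-vertex graph satisfies
$\sum_{e}\frac{c(e)}{c(e)-1}\leq n^2/2$. Brada\v{c} \cite{Bradac2022} proved this by the
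symmetrization method of Motzkin and Straus \cite{MS1965}. Independently, Malec and
Tompkins \cite{MT2023} proved it by deleting a maximum clique and applying induction.
The main theorem of Liu and Ning \cite[Theorem~3.1]{LN2023} is a local form of
Theorem~\ref{thm:Nikiforov}. It is stated as Theorem~\ref{thm:main} below.

The proof in \cite{LN2023} studies a weighted quadratic form on the simplex in four
stages. A maximizer of minimal support is shown to be supported on a clique.
First-order conditions are derived for all maximizers. The Motzkin--Straus theorem is
applied to the clique. Finally, the supports of the maximizers are described by an
induction that merges two nonadjacent vertices and then reinserts one of them. The
extension to weighted graphs in \cite{LN2025} follows the same scheme. The later
generalizations known to us take these results as input: the walk inequality of Liu,
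Sun, Wang and Wu \cite{LSWW2026} relies on the theorems of \cite{LN2023,LN2025}, and
Zhang and Yuan \cite{ZY2026} quote \cite[Claim~3.3]{LN2023} in their work on the
edge-localized Bollob\'as--Nikiforov inequality.

We replace all four stages by one estimate, inequality \eqref{eq:step} below. Several
ingredients are borrowed. The inequality in Claim~\ref{claim:key} is that of Brada\v{c}
\cite{Bradac2022}, and we reprove it. The count \eqref{eq:count} is the one that Malec
and Tompkins \cite{MT2023} make for a maximum clique. Subtracting a suitable
nonnegative vector to shrink the support is a familiar device for copositive matrices;
compare Gaddum's criterion \cite{Gaddum1958}. The Cauchy--Schwarz step and the closing
deduction of regularity follow \cite{Nikiforov2002,Nikiforov2009,LN2023}. What we have
not found elsewhere is the use of an \emph{arbitrary maximal} clique of the support to
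obtain the weighted inequality and the extremal structure at once.

\section{A short proof of the local theorem}

This section contains the whole proof. Give each edge $uv$ of $G$ the weight
\[
w_{uv}=\frac{c(uv)}{c(uv)-1},
\]
let $w_{uv}=0$ for all other pairs (including $u=v$), and let $W$ be the symmetric
matrix $(w_{uv})$.

\begin{theorem}[Liu and Ning \cite{LN2023}]\label{thm:main}
Every graph $G$ with clique number $\omega\geq 2$ satisfies
\begin{equation}\label{eq:main}
\lambda(G)\leq\sqrt{2\sum_{e\in E(G)}\frac{c(e)-1}{c(e)}}.
\end{equation}
The two sides are equal if and only if, after its isolated vertices are deleted, $G$ is
a complete bipartite graph \textup{(}when $\omega=2$\textup{)} or a regular complete
$\omega$-partite graph \textup{(}when $\omega\geq 3$\textup{)}.
\end{theorem}

\begin{proof}
Isolated vertices affect neither side of \eqref{eq:main}, so assume there are none.

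\begin{claim}\label{claim:key}
Every nonnegative vector $\bm{y}$ satisfies
$\bm{y}^{\mathrm{T}}W\bm{y}\leq\|\bm{y}\|_1^2$. If equality holds and
$\bm{y}\neq\bm{0}$, then $\supp(\bm{y})$ induces a complete multipartite graph.
\end{claim}

\noindent\textit{Proof of Claim \ref{claim:key}}.
We use induction on the size of $U=\supp(\bm{y})$, the case $U=\emptyset$ being trivial.
Let $K$ be any maximal clique of $G[U]$, and let $v\in U$ have exactly $j$ neighbors in
$K$. These neighbors and $v$ form a clique of order $j+1$, so each edge from $v$ to $K$
has weight at most $(j+1)/j$. Also $j<|K|$, since $K$ is maximal. Thus, also when $j=0$,
\begin{equation}\label{eq:count}
(W\bm{1}_K)_v\leq j+1\leq |K|.
\end{equation}
Put $t=\min_{u\in K}y_u>0$ and $\bm{z}=\bm{y}-t\bm{1}_K$. Then $\bm{z}$ is nonnegative,
$\supp(\bm{z})\subsetneq U$, and $t|K|=\|\bm{y}\|_1-\|\bm{z}\|_1$. By \eqref{eq:count},
\begin{equation}\label{eq:step}
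\bm{y}^{\mathrm{T}}W\bm{y}-\bm{z}^{\mathrm{T}}W\bm{z}
=t\,(\bm{y}+\bm{z})^{\mathrm{T}}W\bm{1}_K
\leq t|K|\big(\|\bm{y}\|_1+\|\bm{z}\|_1\big)
=\|\bm{y}\|_1^2-\|\bm{z}\|_1^2.
\end{equation}
Adding the induction hypothesis $\bm{z}^{\mathrm{T}}W\bm{z}\leq\|\bm{z}\|_1^2$ proves
the inequality.

If some $v\in U$ is nonadjacent to both ends of an edge of $G[U]$, choose $K$ to contain
that edge. Then $j+1<|K|$ for this $v$, and as $y_v+z_v>0$, the inequality in
\eqref{eq:step} is strict, giving $\bm{y}^{\mathrm{T}}W\bm{y}<\|\bm{y}\|_1^2$.
\hfill $\diamondsuit$ \par\vspace{2.5mm}

Take a real unit eigenvector $\bm{x}$ for $\lambda=\lambda(G)$ and put $y_v=x_v^2$, so
that $\|\bm{y}\|_1=1$. The Cauchy--Schwarz inequality and Claim~\ref{claim:key} give
\begin{equation}\label{eq:CS}
\lambda^2=\bigg(2\sum_{uv\in E(G)}x_ux_v\bigg)^2
\leq\bigg(2\sum_{uv\in E(G)}\frac{1}{w_{uv}}\bigg)\,\bm{y}^{\mathrm{T}}W\bm{y}
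\leq 2\sum_{uv\in E(G)}\frac{1}{w_{uv}},
\end{equation}
which is \eqref{eq:main}.

Suppose that equality holds, so both steps of \eqref{eq:CS} are tight. By the first,
$w_{uv}x_ux_v$ takes the same value on all edges, and this value is nonzero because
$\lambda>0$. Hence $\supp(\bm{y})=V(G)$. By the second and Claim~\ref{claim:key}, $G$ is
complete multipartite, necessarily with $\omega$ classes. This settles the case
$\omega=2$. For $\omega\geq 3$, every edge has $c(e)=\omega$, so $x_ux_v$ is the same
nonzero number on all edges. Any two vertices have a common neighbor, and therefore
$\bm{x}$ is constant. Now $A(G)\bm{x}=\lambda\bm{x}$ shows that $G$ is regular.

Conversely, both sides of \eqref{eq:main} equal $\sqrt{ab}$ for $K_{a,b}$, and both equal
$(1-1/\omega)n$ for a regular complete $\omega$-partite graph of order $n$.
\end{proof}

Nikiforov's theorem follows, together with its extremal graphs.

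\begin{proof}[Proof of Theorem \ref{thm:Nikiforov}]
Apply Theorem~\ref{thm:main} and $c(e)\leq\omega$. The latter is an equality on every
edge of the graphs listed in Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

For the inequality \eqref{eq:main} alone, the symmetrization argument is also short.
There the gain is that we need neither a maximizer nor a separate bound on cliques.
The larger gain is in the equality case, which occupies most of the proofs in
\cite{LN2023,LN2025}. Here the multipartite structure comes from the last two sentences
of the proof of Claim~\ref{claim:key}.

The signs of the entries of $\bm{x}$ played no role. If the edges carry real weights
$a_{uv}$, then replacing $x_ux_v$ by $a_{uv}x_ux_v$ in the first sum of \eqref{eq:CS}
shows that every eigenvalue $\mu$ of the weighted adjacency matrix satisfies
\[
\mu^2\leq 2\sum_{e\in E(G)}\frac{c(e)-1}{c(e)}\,a_e^2.
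\]
This is the main inequality of \cite{LN2025}.

Finally, Claim~\ref{claim:key} identifies all vectors $\bm{y}\neq\bm{0}$ that attain
equality in it. The support $U$ of such a vector induces a complete $r$-partite graph,
where $r\geq 2$ because $\bm{y}^{\mathrm{T}}W\bm{y}>0$. For any nonnegative vector with
a support of this kind, let $s_1,\ldots,s_r$ be the sums of its entries over the
classes. Since $c(e)\geq r$ on the edges of $G[U]$,
\[
\bm{y}^{\mathrm{T}}W\bm{y}\leq\frac{r}{r-1}\bigg(\|\bm{y}\|_1^2-\sum_{i=1}^r s_i^2\bigg)
\leq\|\bm{y}\|_1^2.
\]
So equality holds exactly when, in addition, $s_1=\cdots=s_r$ and $c(e)=r$ for every edge
of $G[U]$. The number $r$ can be smaller than $\omega(G)$: in a triangle with a pendant
edge, put $1/2$ on each end of the pendant edge. The equality condition in
\cite[Claim~3.3]{LN2023}, which requires $r=\omega(G)$ and omits $s_1=\cdots=s_r$, should
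be amended accordingly. As shown above, the theorem itself is unaffected.

\end{document}
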